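\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The threshold for the second Robin eigenvalue]{How far beyond Steklov? The threshold for the second Robin eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge40$ we find the exact range of negative Robin parameters for which the ball maximizes the second eigenvalue under a volume constraint. The endpoint solves an explicit Bessel equation and grows like $\log n$ in absolute value. Past it, in every dimension, a ball with a small hole does better. In dimensions $2\le n\le39$ we enlarge the range of Freitas and Laugesen, without proving that it extends to the threshold.
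\end{abstract}

\maketitle

\section{\bf Introduction and results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, and write $\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\le\dots$ for the eigenvalues of the Robin problem
\[
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad \frac{\partial u}{\partial\nu}+\alpha u=0\quad\text{on }\partial\Omega .
\]
Let $B$ be a ball with the volume of $\Omega$, and let $R$ be its radius. Freitas and Laugesen \cite[Theorem A]{FL} proved
\begin{equation}\label{main}
\lambda_2(\Omega;\alpha)\le\lambda_2(B;\alpha)
\end{equation}
for $-\frac{n+1}{n}R^{-1}\le\alpha\le0$, with equality only for balls. They asked how much further the inequality persists.

To state an answer, let $G(x)$ be the multiple of $x^{1-n/2}I_{n/2}(x)$ with $G'(0)=1$, where $I_{n/2}$ is the modified Bessel function. There is exactly one $k_*>0$ such that
\begin{equation}\label{threshold}
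G(k_*)G''(k_*)-G'(k_*)^2=\frac{n^2}{n-1},\qquad\text{and we put}\quad \beta_n^*=\frac{k_*G'(k_*)}{G(k_*)} .
\end{equation}
The appendix shows that $\beta_n^*>2$, and that $\beta_n^*=\log n-\log\log n+1+o(1)$ as $n\to\infty$.

\begin{thmx}[Sharp range in high dimensions]\label{A}
Let $n\ge40$, $R>0$ and $\alpha\le0$. Inequality \eqref{main} holds for all bounded Lipschitz domains with the volume of $B$ if and only if
\[
\alpha\in[-\beta_n^*R^{-1},0].
\]
On this closed interval, equality holds only when $\Omega$ is a ball.
\end{thmx}

Theorem \ref{A} follows from two results that hold in all dimensions. Put
\[
\gamma_n=\frac{3+\sqrt{24n-15}}{8},\qquad
\beta_2=\frac74,\qquad \beta_3=\sqrt2,\qquad \beta_n=\min\{\beta_n^*,\gamma_n\}\quad(n\ge4).
\]

\begin{thmx}[A longer range in every dimension]\label{B}
For $n\ge2$, inequality \eqref{main} holds whenever $\alpha\in[-\beta_nR^{-1},0]$, with equality only when $\Omega$ is a ball.
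\end{thmx}

\begin{thmx}[Failure past the threshold]\label{C}
If $n\ge2$ and $\alpha<-\beta_n^*R^{-1}$, then every spherical shell with the volume of $B$ and sufficiently small inner radius has a strictly larger second eigenvalue than $B$.
\end{thmx}

We have $\beta_n>(n+1)/n$ for all $n$, and $\beta_n>2$ for $n\ge8$. For $n\ge 40$ we have $\beta_n=\beta_n^*$.

As in Weinberger's proof for the Neumann problem \cite{W}, and in \cite{FL}, we transplant the eigenfunctions of the ball to $\Omega$. Two further ingredients are needed. The first concerns the boundary integral, which is estimated in \cite{FL} by the divergence theorem for a radial field. That estimate is linear in the domain and makes no use of the volume constraint. We instead slice the weight into layers and apply an isoperimetric inequality outside each ball $\{|x|<s\}$. This lets us continue the eigenfunctions outside $B$ by a power instead of an exponential.

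The second ingredient concerns holes near the center. A fixed trial function detects only the constant $n$ in place of $n^2/(n-1)$ in \eqref{threshold}. We recover the difference by adding the gradient of the Newtonian potential of the holes. This device comes from the Hashin--Shtrikman bounds for composites \cite{HS}; see \cite{KM} for their form for small inclusions.

\subsection*{Earlier work and open problems}

\subsubsection*{First eigenvalue}
Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK} showed that shells have a larger first eigenvalue than the ball when $\alpha$ is very negative. Dai, Sun and Zhang \cite{DSZ} recently located the exact transition in the plane, by a computer-assisted proof. For convex domains in higher dimensions and small $|\alpha|$, see \cite{GKP}.

\subsubsection*{Second eigenvalue}
The cases $\alpha=0$ and $\alpha=-R^{-1}$ of \eqref{main} give the inequalities of Weinberger \cite{W} and Brock \cite{Br}. The inequality was conjectured on an unspecified interval in \cite[Open Problem 4.41]{BFK}. Since \cite{FL} it has been carried to curved spaces \cite{LWW} and made quantitative \cite{CSZ}. To our knowledge the Euclidean range has not been enlarged, and the recent account in \cite{KL} lists the transition as unresolved.

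Numerical evaluation of \eqref{threshold}, which no proof below relies on, gives $\beta_2^*\approx3.6135$ and $\beta_3^*\approx3.395$. At unit volume these correspond to $\alpha\approx-6.405$ and $\alpha\approx-5.47$. The first number matches the disk--annulus transition $-6.4050$ computed by Antunes, Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{AFK} and quoted in \cite{FL}. The second indicates that in three dimensions shells take over somewhat earlier than the quoted value $-5.5857$.

\subsubsection*{What remains open}
We conjecture that Theorem \ref{A} holds for all $n\ge2$, but we have not proved it for $n\le39$. Our proof needs condition \eqref{hyp} below, which fails at $\beta_n^*$ in low dimensions. We also do not identify the maximizers past the threshold.

\subsection*{Conventions}
By scaling, take $R=1$, so that $B$ is the unit ball $\B$. Write $\beta=-\alpha$, $r=|x|$ and $\B_s=\{r<s\}$. Except in Section \ref{plane}, volume and surface measure are both divided by the volume of $\B$. Thus $|\B_s|=s^n$, $|\partial\B_s|=ns^{n-1}$, and a set of volume $v$ has perimeter at least $\I(v)=nv^{1-1/n}$. Given a choice of origin, put
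\[
H=\B\setminus\Omega,\qquad E=\Omega\setminus\B .
\]
Then $|H|=|E|$, and this number is positive if $\Omega$ is not a ball.

\section{\bf Boundary integral, layer by layer}

In this section $n\ge3$ and $|\Omega|=1$. Define
\[
P(s)=|\partial\Omega\cap\{r>s\}|,\qquad S(s)=|\Omega\cap\partial\B_s|,\qquad v(s)=|\Omega\setminus\B_s|.
\]
The isoperimetric inequality for $\Omega\cup\B_s$ gives
\begin{equation}\label{union}
P(s)\ge\I\big(s^n+v(s)\big)-|\partial\B_s\setminus\Omega| .
\end{equation}
For large $s$ we need something stronger. The next lemma is a capillary isoperimetric inequality. General inequalities of this kind outside convex sets compare with a half-space \cite{CGR,FJMP}, whereas we must exploit the curvature of the obstacle. The proof uses the classical method of symmetrizing and completing a spherical cap.

\begin{lemma}\label{cap}
For almost every $s>1$,
\[
P(s)\ge\frac{S(s)}{s}+\J(v(s)),\qquad\text{where}\quad \J(v)=(n-1)\int_0^v(1+2u)^{-1/n}\,du .
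\]
\end{lemma}

\begin{proof}
Replace each section $\Omega\cap\partial\B_r$ by the cap of equal area centered at $re_1$. The resulting set $\Omega^*$ has the same functions $S$ and $v$. Its perimeter in $\{r>s\}$ is at most $P(s)$, by \cite[Theorem 1.1]{CPS}. Fix $s>1$ such that the trace of $\Omega^*$ on $\partial\B_s$ is its section $\{x_1>z\}\cap\partial\B_s$, as holds for almost every $s$. Abbreviate $P=P(s)$, $S=S(s)$, $v=v(s)$, and note $v\le 1$.

If $S=0$, then $P\ge\I(v)\ge\J(v)$.

Next suppose $z\le-1$. The area of $\{|x_1|<1\}\cap\partial\B_s$ is a dimensional constant times $\int_{-1}^1s(s^2-x^2)^{(n-3)/2}dx$, which increases with $s$. Hence $S\ge n>\J(v)$. By \eqref{union},
\[
P\ge S+(n-1)\int_0^v(s^n+u)^{-1/n}du\ge S+\frac{\J(v)}s\ge\frac Ss+\J(v).
\]

It remains to treat $-1<z<s$. For $\rho>0$, let $A_\rho$ be the ball with radius $\rho$ and center $d(\rho)e_1$, where
\[
d(\rho)=\sqrt{s^2-1+(\rho-1)^2}.
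\]
Since $|d'|<1$, these balls are strictly nested and their boundaries form a smooth foliation. They shrink to $se_1$ as $\rho\to0$. The section of $A_\rho$ on $\partial\B_s$ is $\{x_1>(s^2-\rho)/d(\rho)\}$, and along its rim the outer normal $\nu$ of $A_\rho$ satisfies $\nu\cdot x=1$. The quantity $(s^2-\rho)/d(\rho)$ tends to $s$ as $\rho\to0$ and to $-1$ as $\rho\to\infty$. So some $A_\rho$ has the same section as $\Omega^*$.

Write $v_\rho=|A_\rho\setminus\B_s|$ and $\ell_\rho=|A_\rho\cap\B_s|$. If $1\le|\xi|<\rho$ and $\xi_1\ge0$, then $|d(\rho)e_1+\xi|^2\ge d(\rho)^2+1\ge s^2$. Therefore, for every $\rho>0$,
\begin{equation}\label{half}
\ell_\rho+v_\rho=\rho^n\le1+2v_\rho .
\end{equation}
Let $\varrho(u)$ be the inverse of the strictly increasing function $\rho\mapsto v_\rho$. The unit normal field of the foliation has divergence $(n-1)/\rho$ on $\partial A_\rho$, and its radial component on $\partial\B_s$ is $1/s$. For the ball with the same section as $\Omega^*$, the divergence theorem gives
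\[
|\partial A_\rho\setminus\B_s|=\frac Ss+\int_0^{v_\rho}\frac{n-1}{\varrho(u)}\,du .
\]
The isoperimetric inequality for $(\Omega^*\setminus\B_s)\cup(A_\rho\cap\B_s)$ says that $P+|\partial A_\rho\cap\B_s|\ge\I(\ell_\rho+v)$. Since $|\partial A_\rho|=\I(\ell_\rho+v_\rho)$, we obtain
\[
\frac{P-S/s}{n-1}\ge\int_0^{v_\rho}\frac{du}{\varrho(u)}+\int_{v_\rho}^{v}(\ell_\rho+u)^{-1/n}du .
\]
By \eqref{half}, $\varrho(u)^n\le1+2u$ for all $u$, and $\ell_\rho+u\le1+2u$ for $u\ge v_\rho$. This proves the lemma when $v\ge v_\rho$. When $v<v_\rho$, nesting gives $\varrho(u)^n\le\ell_\rho+u$ for $u\le v_\rho$. The right side is then at least $\int_0^vdu/\varrho(u)$, which again suffices.
\end{proof}

Put
\[
\delta=\tfrac25\quad(n=3),\qquad\delta=\tfrac23\quad(n\ge4),\qquad c=n-1-\delta .
\]
We have $\J(1)=\frac n2(3^{1-1/n}-1)\ge c$. For $n=3$ this is a direct check, and for $n\ge 4$ it follows from $\J(1)\ge n-\frac32\log3$. By concavity, $\J(v)\ge cv$ on $[0,1]$.

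\begin{proposition}\label{boundary}
If $V(r)$ is nondecreasing and locally Lipschitz with $V(0)=0$, then
\[
\int_{\partial\Omega}V\,dS\ge nV(1)+\int_H\Big[(n-1-r^n)\big(V(1)-V\big)-V'\Big]dx+\int_E\Big[\frac{V'}r+c\big(V-V(1)\big)\Big]dx .
\]
\end{proposition}

\begin{proof}
The left side equals $\int_0^\infty V'(s)P(s)\,ds$. For $s<1$ let $\eta(s)=|H\cap\B_s|$. Then $s^n+v(s)=1+\eta(s)$ and $\eta(s)\le s^n$. Since $\I''\ge-1$ on $[1,\infty)$, inequality \eqref{union} gives, for almost every $s<1$,
\[
P(s)\ge n+(n-1)\eta-\tfrac12\eta^2-\eta'\ge n+\int_{H\cap\B_s}(n-1-r^n)\,dx-\eta'(s).
\]
For $s>1$, Lemma \ref{cap} gives $P(s)\ge S(s)/s+cv(s)$. Multiply by $V'(s)$, integrate, and apply Fubini's theorem.
\end{proof}

\section{\bf The second eigenfunctions of the ball}

By \cite{FL} we need only consider $\beta>1$. In that range $\lambda_2(\B;-\beta)=-k^2$, where $k>0$ solves $kG'(k)/G(k)=\beta$, and the eigenfunctions are the components of
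\[
U_0(x)=g(r)\frac xr,\qquad g(r)=\frac{G(kr)}k ;
\]
see \cite[Section 5]{FL}. On $[0,1]$ write $g=r\psi(r)$, so that $\psi(0)=1$. We use the notation
\[
t=r^2,\qquad W=g^2,\qquad b=\beta-1,\qquad q=(\log g)''(1),\qquad\mu=W(1)\,q .
\]
The equation $g''+(n-1)g'/r=(k^2+(n-1)/r^2)g$ gives
\begin{equation}\label{q}
q=k^2-\beta^2-(n-1)(\beta-1).
\end{equation}
The following facts are proved in the appendix.

\begin{lemma}\label{facts}
\begin{enumerate}
\item[(a)] The number $\mu=G(k)G''(k)-G'(k)^2$ increases strictly from $-1$ to $\infty$ as $\beta$ runs over $(1,\infty)$. So $\beta_n^*$ is well defined, and $\beta\le\beta_n^*$ if and only if $\mu\le n^2/(n-1)$.
\item[(b)] $k^2\le b(n+2+b)$ and $k^2\le b\big(n+2+k^2/(n+4)\big)$.
\item[(c)] $b-1-2b^2/(n+4)\le q\le b-1$ and $e^b\le W(1)\le e^{b+b^2/(n+2)}$.
\item[(d)] On $[0,1]$ we have $\psi'\ge0$, $\psi^2\ge1+bt$ and $r^{2b}W(1)\le\psi^2$.
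\item[(e)] Define $\Theta$ by $W(1)-W=(1-t)\psi^2\,\Theta$. For $0\le t<1$,
\[
\beta\le\Theta\le(1-t)W(1)+t\beta\qquad\text{and}\qquad\psi^2\Theta\le\beta W(1).
\]
\end{enumerate}
\end{lemma}

For a vector field $U$, set
\[
L[U]=|DU|^2+k^2|U|^2,\qquad\E[U]=\int_\Omega L[U]\,dx-\beta\int_{\partial\Omega}|U|^2\,dS .
\]
Then $L[U_0]$ is the radial function $L_0=g'^2+\big(k^2+(n-1)/r^2\big)g^2$. Since $\Delta U_0=k^2U_0$ in $\B$,
\begin{equation}\label{ballenergy}
\int_\B L_0\,dx=\beta\int_{\partial\B}W\,dS .
\end{equation}

\section{\bf Center of mass}

Our trial fields will depend on the domain, so we use Weinberger's fixed point argument \cite{W} in the following form. Extend $g$ to a positive $C^1$ function on $(0,\infty)$.

\begin{proposition}\label{center}
Suppose the fields $U_y\in H^1(\Omega;\R^n)$ depend continuously in $L^2$ on $y\in\R^n$, and that $U_y=U_0(\cdot-y)$ when $|y|$ is large. Then for some $y$,
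\[
\big(\lambda_2(\Omega;-\beta)+k^2\big)\int_\Omega|U_y|^2\,dx\le\E[U_y].
\]
If $U_y=U_0(\cdot-y)$ for all $y$, then this point lies in the convex hull of $\overline\Omega$.
\end{proposition}

\begin{proof}
Let $u_1>0$ be the first eigenfunction of $\Omega$. The continuous map $F(y)=\int_\Omega U_yu_1\,dx$ satisfies $F(y)\cdot y<0$ for large $|y|$. By Brouwer's theorem it has a zero. At that point each component of $U_y$ is a trial function for $\lambda_2$, and summing the Rayleigh inequalities gives the claim. In the last case, $F(y)\ne0$ whenever a hyperplane separates $y$ from $\Omega$.
\end{proof}

We move the origin to this point $y$. To prove Theorem \ref{B} it is enough to show $\E[U_y]<0$ when $\Omega$ is not a ball.

\section{\bf Proof of Theorem \ref{B} when $n\ge3$ and $\mu\le n-1$}\label{first}

Assume $n\ge3$ and $1<\beta\le\beta_n$. Steps 1--3 do not use the restriction on $\mu$, and will be needed again in the next section.

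\smallskip Step 1. We claim that
\begin{equation}\label{hyp}
m:=n-1-\beta^2\ge0\qquad\text{and}\qquad\beta(q+\delta\beta)\le m .
\end{equation}
Recall that $q\le\beta-2$. If $n=3$, then $\beta\le\sqrt2$, so $m\ge0$ and $q+\delta\beta\le\frac75\beta-2<0$. If $n\ge4$, then $\beta\le\gamma_n$ means
\begin{equation}\label{gamma}
\tfrac83\beta^2-2\beta\le n-1,\qquad\text{that is,}\qquad 8b^2+10b+5\le3n .
\end{equation}
This gives the second inequality in \eqref{hyp}. It gives the first when $\beta\ge6/5$, and for smaller $\beta$ the first is obvious. Note also that $2\beta\le\beta^2+1\le n$.

Extend $g$ by
\[
g(r)=g(1)\,r^\beta,\qquad r>1 .
\]
The Robin condition makes this extension $C^1$.

\smallskip Step 2. Consider a field $U=U_0+Z$, where $Z\in H_0^1(\B;\R^n)$ is extended by zero. Let $V$ be a weight as in Proposition \ref{boundary}, with $V=W$ for $r\ge1$ and $V\le|U|^2$ on $\partial\Omega$. Since $\Delta U_0=k^2U_0$ in $\B$, the cross term vanishes and \eqref{ballenergy} gives
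\[
\int_\Omega L[U]\,dx=n\beta W(1)+\int_\B L[Z]\,dx-\int_HL[U]\,dx+\int_EL_0\,dx .
\]
Combining this with Proposition \ref{boundary} and $|H|=|E|$, we find
\begin{equation}\label{master}
\E[U]\le\int_\B L[Z]\,dx+\int_E(h_+-\mu)\,dx-\int_H(h_--\mu)\,dx,
\end{equation}
where
\begin{align*}
h_+&=L_0-\beta W'/r-\beta c\big(W-W(1)\big)-\beta(n-1)W(1),\\
h_-&=L[U]-\beta V'-\beta(n-1)V-\beta r^n\big(W(1)-V\big).
\end{align*}
Write $h_0$ for $h_-$ in the special case $Z=0$, $V=W$.

\smallskip Step 3. We compare these functions with $\mu$.

\begin{lemma}\label{compare}
For $r\ge1$ we have $h_+\le\mu$. For $0<r<1$, with $\mu_+=\max\{\mu,0\}$,
\[
h_0-\mu\ge(1-t)\,\psi^2\,\big[(1-t)(n-1-\mu_+)+\delta\beta^2t\big].
\]
\end{lemma}

\begin{proof}
Put $p=q+\delta\beta$. Then $\beta p\le m$ and $p\le m$, by \eqref{hyp}. For $r\ge1$ we have $W=W(1)t^\beta$, and \eqref{q} gives
\[
h_+=W(1)\big[(p-m)t^\beta+mt^{\beta-1}-\delta\beta\big].
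\]
This equals $\mu$ at $t=1$. The $t$-derivative of the bracket is
\[
t^{\beta-2}\big[\beta(p-m)t+(\beta-1)m\big]\le t^{\beta-2}(\beta p-m)\le0 ,
\]
which proves the first claim.

For $r<1$, completing the square and using \eqref{q} yields
\[
h_0-\mu=(g'-\beta g)^2+(1-t)\,\psi^2\,\big[n-1-(q+\beta r^n)\Theta\big].
\]
Lemma \ref{facts}(e) shows $q\Theta\le(1-t)\mu_++t\beta q$, whatever the sign of $q$. Parts (d) and (e), together with $2\beta\le n$, give $r^n\Theta\le\beta r^{n-2b}\le\beta t$. So the bracket is at least
\[
(1-t)(n-1-\mu_+)+t(m-\beta q),
\]
and $m-\beta q\ge\delta\beta^2$ by \eqref{hyp}.
\end{proof}

Step 4. Suppose $\mu\le n-1$. Apply Proposition \ref{center} to the translates of $U_0$, and use \eqref{master} with $Z=0$ and $V=W$. Lemma \ref{compare} gives $h_+\le\mu$ on $E$ and $h_0>\mu$ almost everywhere on $H$. Thus $\E[U_0]<0$ unless $\Omega$ is a ball. This covers $n=3$ completely, since there $\mu<0$.

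\section{\bf Proof of Theorem \ref{B} when $n\ge3$ and $\mu>n-1$}

Now $n\ge4$. Put $\theta=n/(n-1)$, so that $n-1<\mu\le n+\theta$ by Lemma \ref{facts}(a).

\smallskip Step 1. We show
\begin{equation}\label{large}
b>2\qquad\text{and}\qquad n\ge20 .
\end{equation}
Since $\mu>0$, we have $b>1$. Also $b^2/(n+2)<3/8$ by \eqref{gamma}. If $b\le2$, then Lemma \ref{facts}(c) and \eqref{gamma} would give
\[
\mu\le e^{19/8}(b-1)<11(b-1)<\tfrac{20}3+\tfrac{26}3(b-1)\le\tfrac13(8b^2+10b+2)\le n-1,
\]
a contradiction. So $b>2$, and \eqref{gamma} gives $n>19$.

\smallskip Step 2. Let $H_0=H\cap\B_{1/4}$ and define $a$ by $|H_0|=a^n$. Let
\[
N(x)=-\frac{\theta}{n(n-2)}\int_{H_0}|x-x'|^{2-n}\,dx',
\]
so that $N\in H^2_{\rm loc}\cap C^1$ and $\Delta N=\theta1_{H_0}$. Let $\chi(r)$ equal $1$ for $r\le1/4$, vanish for $r\ge1/2$, and be linear in between. Our trial field is
\[
U=U_0+Z,\qquad Z=\chi\nabla N .
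\]
Performing this construction about an arbitrary center $y$ gives a family $U_y$. It depends continuously on $y$ by dominated convergence, and the correction vanishes on $\Omega$ when $|y|$ is large. So Proposition \ref{center} applies.

For a compactly supported $H^1$ field, $\int|DZ|^2=\int(\dv Z)^2+\sum_{i<j}\int(\partial_iZ_j-\partial_jZ_i)^2$. Here $\dv Z=\theta1_{H_0}+\nabla\chi\cdot\nabla N$, and the two terms have disjoint supports. Hence $\int|DZ|^2=\theta^2|H_0|+\int|\nabla\chi|^2|\nabla N|^2$, and
\begin{equation}\label{Z}
\int_\B L[Z]\,dx\le\theta^2|H_0|+(16+k^2)\int_{\R^n}|\nabla N|^2dx .
\end{equation}
Replacing $H_0$ by the ball of radius $a$ about $x$ shows $|N(x)|\le\theta a^2/(2(n-2))$. Therefore
\begin{equation}\label{N}
\int_{\R^n}|\nabla N|^2dx=-\theta\int_{H_0}N\,dx\le\frac{\theta^2a^{n+2}}{2(n-2)} .
\end{equation}

Choose the weight
\[
V=0\quad(r\le\tfrac12),\qquad V=\psi^2\big(t-\tfrac49(1-t)^2\big)\quad(\tfrac12\le r\le1),\qquad V=W\quad(r\ge1).
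\]
It is locally Lipschitz and nondecreasing, and $V\le|U|^2$ everywhere. So \eqref{master} holds.

\smallskip Step 3. We estimate $h_-$ on three parts of $H$.

(i) Let $1/2<r<1$. Here $Z=0$ and $V=W-Y$, where $Y=\frac49(1-t)^2\psi^2$. Thus
\[
h_-=h_0+\beta Y'+\beta(n-1-r^n)Y .
\]
We have $Y'\ge-\frac{16}9r(1-t)\psi^2$, $r\le t+\frac12(1-t)$ and $n-1-\mu\ge-3$. Lemma \ref{compare} and \eqref{large} then give
\[
\frac{h_--\mu}{(1-t)\psi^2}\ge\beta t\Big(\frac23\beta-\frac{16}9\Big)+(1-t)\Big(\frac49\beta(n-4)-3\Big)>0 .
\]

For $r<1/2$ we have $V=0$. Since $\beta>3$, we also have $n-2\beta\ge(\beta-1)^2\ge\beta$. By Lemma \ref{facts}(d), $\beta r^nW(1)\le\beta2^{-\beta}t\psi^2\le t\psi^2$. Moreover $|DU|^2\ge(\dv U)^2/n$. Hence
\[
h_-\ge\frac1n(\dv U_0+\dv Z)^2-t\psi^2,\qquad\text{where}\quad\dv U_0=n\psi+r\psi'\ge n\psi\ge n .
\]

(ii) Let $1/4<r<1/2$. Here $|\dv Z|\le4|\nabla N|$. Use $(\xi+\zeta)^2\ge(1-1/n)\xi^2-n\zeta^2$ and $\psi^2\ge1+2t$ to get
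\[
h_--\mu+16|\nabla N|^2\ge(n-1-t)(1+2t)-n-\theta=t(2n-3-2t)-1-\theta .
\]
The right side is at least $\frac{36}{16}-2-\frac1{19}$, which is positive.

(iii) On $H_0$ we have $\dv Z=\theta$. The choice of $\theta$ gives $2\theta+\theta^2/n=\theta+\theta^2$. Therefore
\[
h_--\mu\ge\theta^2+(n-t)\psi^2-n\ge\theta^2+(n-t)(1+bt)-n\ge\theta^2+b(n-1)r^2 .
\]
This is where the sharp bound $\mu\le n+\theta$ is used in full.

\smallskip Step 4. Insert these estimates, \eqref{Z}, and $h_+\le\mu$ into \eqref{master}. The terms $\theta^2|H_0|$ cancel, leaving
\[
\E[U]\le(32+k^2)\int_{\R^n}|\nabla N|^2dx-b(n-1)\int_{H_0}r^2\,dx .
\]
The inequality is strict if $|H\setminus H_0|>0$. By Lemma \ref{facts}(b), \eqref{large} and $b\le n/2$,
\[
32+k^2\le b(n+18+b)\le3b(n-2).
\]
Also $\int_{H_0}r^2dx\ge\int_{\B_a}r^2dx=na^{n+2}/(n+2)$. With \eqref{N} we conclude
\[
\E[U]\le\Big(\frac32\theta^2-\frac{n(n-1)}{n+2}\Big)b\,a^{n+2}\le-15\,b\,a^{n+2}.
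\]
Thus $\E[U]<0$ whenever $|H|>0$. This proves Theorem \ref{B} for $n\ge3$.

\section{\bf Proof of Theorem \ref{B} when $n=2$}\label{plane}

Here we use ordinary area and length, so $|\Omega|=\pi$. By \cite{FL} we may assume $3/2<\beta\le7/4$. Lemma \ref{facts} gives $-1\le q<0$ and $k^2\le24b/(6-b)$. The functions
\[
\frac{24b}{(6-b)(1+b)}\qquad\text{and}\qquad\frac{24b}{6-b}-(1+b)^2-\frac{1+b}4
\]
increase on $[0,3/4]$. Evaluating them at $b=3/4$ gives
\begin{equation}\label{planar}
k^2\le\frac{96}{49}\beta\qquad\text{and}\qquad k^2-\beta^2-\frac\beta4+\frac1{16}\le-\frac1{112}.
\end{equation}
Let $\ell$ be the diameter of $\Omega$.

\smallskip Case 1: $\ell\le4$. We use the trial field of \cite{FL}, in which $g=g(1)e^{\beta(r-1)}$ for $r>1$. Proposition \ref{center} places the origin in the convex hull of $\overline\Omega$, so $r\le4$ on $\Omega$. The divergence theorem for $Wx/r$ gives $\E[U_0]\le\int_\Omega h\,dx$, where
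\[
h=L_0-\beta(W'+W/r)=(g'-\beta g)^2+Wf,\qquad f(r)=q+\Big(1-\frac1r\Big)\Big(\beta-1-\frac1r\Big).
\]
By \eqref{ballenergy}, $\int_\B h\,dx=0$. For $r<1$ we have $f>q$, and so $h>qW\ge\mu$.

For $1\le r\le4$, put $\tau=(4-r)/(3r)\in[0,1]$. The function $f$ is convex in $1/r$, with $f(1)=q$. By \eqref{q} and \eqref{planar}, $f(4)\le-1/112\le q/112$. Hence
\[
h=W(1)e^{2\beta(r-1)}f\le\mu\,e^{3(r-1)}\Big(\tau+\frac{1-\tau}{112}\Big)\le\mu .
\]
For the last step, recall $\mu<0$. The function $e^{3(r-1)}\tau$ increases from $1$ on $[1,3]$, and $e^{3(r-1)}>112$ on $[3,4]$. Consequently $\E[U_0]\le\int_Eh\,dx-\int_Hh\,dx<0$ unless $\Omega$ is a disk.

\smallskip Case 2: $\ell>4$. Since $\Omega$ is connected, we may assume that its projection on the $x_1$-axis is $(0,\ell)$. Let $K=\sqrt{96\beta/49}$, so that $K\ge k$ and $K\ge12/7$. Define $\phi(x)=\sin Kx$ for $|x|\le\pi/(2K)$, and $\phi(x)=\operatorname{sign}x$ otherwise. By continuity, $u=\phi(x_1-x_*)$ is orthogonal to the first eigenfunction for some $x_*\in[0,\ell]$.

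We have $|\nabla u|^2+k^2u^2\le K^2$ and $\int_\R(1-\phi^2)=\pi/(2K)$. Every vertical line through $\Omega$ meets $\partial\Omega$ at least twice. Hence
\[
\big(\lambda_2(\Omega;-\beta)+k^2\big)\int_\Omega u^2dx\le\pi K^2-2\beta\Big(\ell-\frac\pi{2K}\Big)\le2\beta\Big(\frac{48\pi}{49}+\frac{7\pi}{24}-\ell\Big).
\]
Since $48\pi/49+7\pi/24<3.994$, the right side is negative. The proof of Theorem \ref{B} is complete.

\section{\bf Proof of Theorems \ref{C} and \ref{A}}

Let $n\ge2$ and $\beta>\beta_n^*$, so that $\mu>n^2/(n-1)$. Consider the shell $\{a<r<\rho\}$ with $\rho^n=1+a^n$. On spherical harmonics of degree $\kappa$, its Robin form shifted by $k^2$ reduces to
\[
Q_\kappa[f]=\int_a^\rho\Big(f'^2+\Big(k^2+\frac{\kappa(\kappa+n-2)}{r^2}\Big)f^2\Big)r^{n-1}dr-\beta a^{n-1}f(a)^2-\beta\rho^{n-1}f(\rho)^2 .
\]
We show that for small $a$, the form $Q_0$ is positive definite on $\{f(\rho)=0\}$ and $Q_1$ is positive definite. Since $Q_\kappa\ge Q_1$ for $\kappa\ge1$, the whole form is then positive definite on a subspace of codimension one. That gives $\lambda_2>-k^2$, which is Theorem \ref{C}.

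If $f(\rho)=0$, then $f(a)^2\le\int_a^\rho r^{1-n}dr\int_a^\rho f'^2r^{n-1}dr$. Since $a^{n-1}\int_a^\rho r^{1-n}dr\to0$ as $a\to0$, the claim for $Q_0$ follows.

For $Q_1$, let $g=G(kr)/k$ for all $r$. Let $\tilde g$ be the multiple of $r^{1-n/2}K_{n/2}(kr)$ with $\tilde g\sim r^{1-n}$ as $r\to0$, where $K_{n/2}$ is the modified Bessel function of the second kind. Then $\tilde g'\sim(1-n)r^{-n}$ and $g'\tilde g-g\tilde g'=nr^{1-n}$. The solution
\[
w=g+\varepsilon\tilde g,\qquad\varepsilon=-\frac{g'(a)+\beta g(a)}{\tilde g'(a)+\beta\tilde g(a)}=\frac{a^n}{n-1}\big(1+o(1)\big),
\]
is positive and satisfies $w'(a)=-\beta w(a)$. Since $\rho=1+a^n/n+o(a^n)$,
\[
\frac{w'(\rho)}{w(\rho)}-\beta=\frac{g'(\rho)}{g(\rho)}-\beta-\frac{\varepsilon n\rho^{1-n}}{g(\rho)w(\rho)}=\frac{a^n}{nW(1)}\Big(\mu-\frac{n^2}{n-1}\Big)+o(a^n).
\]
This is positive for small $a$. Integration by parts gives
\[
Q_1[f]=\int_a^\rho w^2\big((f/w)'\big)^2r^{n-1}dr+\Big(\frac{w'(\rho)}{w(\rho)}-\beta\Big)\rho^{n-1}f(\rho)^2 ,
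\]
so $Q_1$ is positive definite. Theorem \ref{C} is proved.

Theorem \ref{A} follows from Theorems \ref{B} and \ref{C}, because $\beta_n=\beta_n^*$ for $n\ge40$ by Lemma \ref{size} below.

\appendix
\section{\bf Estimates for Bessel functions}

We use the product formula, the recurrences, and the monotonicity of the zeros $j_{\nu,i}$ of $J_\nu$ with respect to $\nu$; see \cite[\S\S10.21, 10.29]{DLMF}.

\begin{proof}[Proof of Lemma \ref{facts}]
We have
\[
\psi(r)=\prod_{i\ge1}\Big(1+\frac{k^2r^2}{j_{n/2,i}^2}\Big),\qquad b=\frac{\psi'(1)}{\psi(1)}=2\sum_{i\ge1}x_i,\qquad x_i=\frac{k^2}{k^2+j_{n/2,i}^2}.
\]
In particular $\beta$ increases strictly from $1$ to $\infty$ with $k$.

(a) Let $M=GG''-G'^2$, so that $\mu=M(k)$. Write $G(x)^2/x^2=\sum_{j\ge0}a_jx^{2j}$, where $a_0=1$ and all $a_j>0$. The differential equation for $G$ gives
\[
(x^{n-1}M)'=(n-1)x^{n-4}G\,(xG'-2G).
\]
Integrating,
\[
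M(x)=-1+\sum_{j\ge2}\frac{(n-1)(j-1)}{n-1+2j}\,a_jx^{2j},
\]
which increases strictly from $-1$ to $\infty$.

(b) Put $b_l=kI_{n/2+l+1}(k)/I_{n/2+l}(k)=2\sum_ik^2/(k^2+j_{n/2+l,i}^2)$. Then $b=b_0>b_1>b_2>0$, and the recurrence relation gives
\[
k^2=b(n+2+b_1)=b_1(n+4+b_2).
\]
Both inequalities follow.

(c) The same relations give $b_1\ge b(n+2+b_1)/(n+4+b_1)\ge b(n+2)/(n+4)$. By \eqref{q}, $q=b-1-b(b-b_1)$, which yields the bounds on $q$. Next, $\log W(1)=-2\sum\log(1-x_i)\ge b$. Finally, the recurrence with $kr$ in place of $k$ gives $r\psi'/\psi\le k^2r^2/(n+2)$. Hence $\log W(1)\le k^2/(n+2)\le b+b^2/(n+2)$.

(d) The product shows that $\psi^2\ge1+2t\sum k^2/j_{n/2,i}^2\ge1+bt$. It also shows $0\le r\psi'/\psi\le b$ on $[0,1]$. Integrating this from $r$ to $1$ gives $r^{2b}W(1)\le\psi^2$.

(e) As a function of $t$, $\Phi=\psi^{-2}$ is completely monotone, being a product of completely monotone factors. Thus
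\[
\Theta(t)=1-W(1)\int_0^1\Phi'\big(t+\sigma(1-t)\big)\,d\sigma
\]
is decreasing and convex, with $\Theta(0)=W(1)$ and $\Theta(1)=\beta$. This gives the first pair of inequalities. For the last one, $W$ is convex in $t$ and has slope $\beta W(1)$ at $t=1$.
\end{proof}

\begin{lemma}\label{size}
We have $\beta_n^*>2$ for all $n$, and $\beta_n^*<\gamma_n$ for $n\ge40$. As $n\to\infty$,
\[
\beta_n^*=\log n-\log\log n+1+o(1).
\]
\end{lemma}

\begin{proof}
At $\beta_n^*$ we have $0<q\le\beta_n^*-2$, which is the first claim.

Let $n\ge40$ and $\beta=\gamma_n$. Then $b>3.2$ and $3n=8b^2+10b+5$. By Lemma \ref{facts}(c),
\[
\frac\mu{n+2}\ge\frac{3e^b}{8b^2+10b+11}\Big(b-1-\frac{6b^2}{8b^2+10b+17}\Big).
\]
Both factors are positive and increasing for $b\ge3.2$. At $b=3.2$ they exceed $0.589$ and $1.73$ respectively, so their product exceeds $1$. Hence $\mu>n+2>n^2/(n-1)$, and $\gamma_n>\beta_n^*$ by Lemma \ref{facts}(a).

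Finally take $\beta=\beta_n^*$ with $n\ge40$. Then \eqref{gamma} holds, so Lemma \ref{facts}(c) gives $e^b(b-7/4)\le n+2$. Thus $b=O(\log n)$. Applying the same lemma again, $e^b(b-1+o(1))=n(1+o(1))$, and the asymptotic formula follows.
\end{proof}

\end{document}
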